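# Position of the metal-insulator transition in a lattice of randomly cross-linked wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, the position of the metal-insulator transition in a three-dimensional lattice of disordered wires with random cross-links, a model of oriented conducting polymers. For the supersymmetric hyperbolic sigma model, we prove that the critical number of junctions per wire localization length is of order $1+1/w_0$, where $w_0$ is the junction conductance, uniformly in all parameters. We also prove the lower bound for a quantum network of $M$-channel wires, with a constant independent of $M$. The critical concentration thus stays finite at strong coupling, where the one-loop self-consistent theory predicts that it vanishes.

PACS numbers: 71.30.+h, 72.15.Rn, 72.80.Le

The best conducting doped polymers lie close to a metal-insulator transition (MIT) caused by disorder [1]. Their chains are bundled into fibrils, and an isolated fibril localizes all its states. Metallic conduction therefore relies on cross-links, and the basic question is how many are needed. Prigodin and Efetov (PE) answered it for a random network of wires, with a solution of Bethe-lattice type [2]. For oriented polymers, Dupuis proposed a square array of parallel wires with random junctions between neighbors [3]. Its single-chain version was simulated by Zambetaki, Evangelou and Economou (ZEE) [4]. Keeping two cumulants of the random coupling, Dupuis obtained a non-linear sigma model and solved it in a one-loop self-consistent approximation. This gives the critical number $\rho_c$ of junctions per localization length of a wire, as a function of the dimensionless coupling $\alpha$ and of the number $M$ of chains in a wire. At large $\alpha$ and $M$ the two theories disagree: PE find $\rho_c\sim1$, whereas Ref. [3] finds $\rho_c\to0$.

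Rigorous results are available for Zirnbauer's $H^{2|2}$ model [5], a simplified sigma model of localization which retains supersymmetry and a non-compact symmetry. It has a metallic phase in three dimensions when all couplings are large, or are Gamma distributed with a large parameter [6]. It has an insulating phase when all couplings are small [7]. Cross-linked wires fall under neither case, because the longitudinal couplings are large while most transverse ones vanish.

In this Letter we prove matching upper and lower bounds on $\rho_c$ for the $H^{2|2}$ model on the lattice of Ref. [3]. No cumulant or loop expansion is made, and the distribution of the junctions is arbitrary. We then prove the same lower bound for a quantum network with any number of channels. The bounds confirm the scaling found in Ref. [3] for weak junctions, rule it out for strong ones, and show that the floor $\rho_c\sim1$ of PE survives on the lattice.

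We place the wires along the first axis of $\mathbb Z^3$ and give each bond $e$ an independent weight $W_e\ge0$, its dimensionless conductance. Longitudinal weights are distributed as a variable $K$ and transverse weights as a variable $w$. The geometry of Ref. [3] corresponds to a constant $K\propto M$, with $w=w_0$ at a junction (probability $c$) and $w=0$ elsewhere. With a bar denoting the average over the weights, we set

$$
\frac1\xi=\overline{\left(\frac1{1+K}\right)},\qquad p=\overline{\left(\frac w{1+w}\right)},\qquad g=p\,\xi . \tag{1}
$$

Note that $\xi\ge1$ and $\xi\ge g$. We shall see that $\xi$ is, within a constant factor, the localization length of an isolated wire.

On a finite graph with a root $o$, the $H^{2|2}$ model reduces to a probability measure for a positive field $\psi_x=e^{\theta_x}$, with $\psi_o=1$ [6]:

$$
dP=e^{-\sum_{\{x,y\}}W_{xy}[\cosh(\theta_x-\theta_y)-1]}
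\Big(\sum_{\mathcal T}\prod_{\{x,y\}\in\mathcal T}W_{xy}\psi_x\psi_y\Big)^{1/2}
\prod_{x\ne o}\frac{d\theta_x}{\sqrt{2\pi}\,\psi_x}. \tag{2}
$$

Here $\mathcal T$ runs over spanning trees. We write $\langle\cdot\rangle$ for the average with respect to (2), and $\mathbb E$ for the average over all randomness. One has $\langle\psi_x\rangle=1$, except that we put $\psi_x=0$ on sites not connected to $o$.

To *merge* sites means to identify them and add the weights of parallel bonds. We take the cube $[-n,n]^3$ with its exterior merged into $o$. Then $\psi_x$ plays the role of the normalized local density of states of an open sample, and the order parameter is

$$
m_n=\mathbb E\sqrt{\psi_0}.
$$

Our first result is that there are absolute constants $0<g_1<g_2$ and $C$ such that, *for all distributions of $K$ and $w$*,

$$
m_n\le3\,e^{-n/(400\xi)}\quad\text{if }g\le g_1\qquad\text{(insulator)}, \tag{3a}
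$$

$$
\inf_n m_n\ge1-C/\sqrt g>0\quad\text{if }g\ge g_2\qquad\text{(metal)}. \tag{3b}
$$

The proof uses three published facts.

(a) Let $H=\mathrm{diag}(\beta)-W$, where $\beta$ has a density proportional to $e^{-\frac12\sum_{x,y}H_{xy}}(\det H)^{-1/2}$ on the set $H>0$. Then $\psi$ has the law of $(H^{-1})_{ox}/(H^{-1})_{oo}$ [8].

(b) The law of $\beta$ on a subset $Q$ depends only on the weights inside $Q$ and on the sums $\sum_{y\notin Q}W_{xy}$, $x\in Q$. Given $\beta$ on $Q$, the Schur complement of $H$ on the other sites has the law described in (a), with the weights replaced by the off-diagonal entries of $W+WH_Q^{-1}W$ [9].

(c) For $a_x\ge0$, the average $\langle(\sum_xa_x\psi_x)^{1/2}\rangle$ does not decrease when a weight is increased or when two sites are merged, their coefficients being added. This is Poudevigne's monotonicity theorem [10].

The law of $\beta$ is continuous in the weights, including at zero, and so are the averages in (c). We may therefore assume that the lattice weights are positive and take limits at the end.

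We also need an elementary property of (2). If a site $v$ separates a part of the graph from $o$, the sum over trees factorizes. The ratios $\psi_x/\psi_v$ in that part are then independent of the remaining field. They follow the model on that part rooted at $v$, and the remaining field follows the model with that part deleted.

In particular, a leaf attached to $v$ with weight $W$ carries the field $Y\psi_v$, where $Y$ is an independent inverse Gaussian variable with $\langle Y\rangle=1$ and $\langle Y^2\rangle=1+1/W$. The substitution $u=2\sqrt W\sinh(\theta/2)$ gives

$$
\langle\sqrt Y\rangle=I(W)=\int\frac{du}{\sqrt{2\pi}}\,e^{-u^2/2}\sqrt{\frac{4W}{4W+u^2}} . \tag{4}
$$

The function $I$ is increasing and concave with $I(0)=0$, hence subadditive. Moreover

$$
\frac1{26(1+W)}\le1-I(W)\le\frac1{1+W},\qquad I(W)\le3\min(1,W)^{1/4}. \tag{5}
$$

The first inequality follows by keeping only $|u|\ge1$ in the integral for $1-I$, and the second by Jensen's inequality in $u^2$. For the third, bound the square root by $(4W/u^2)^{1/4}$. Along an isolated wire, $\mathbb E\sqrt\psi$ is multiplied by $\overline{I(K)}$ at each bond. By (5), this factor lies between $1-1/\xi$ and $1-1/(26\xi)$, which justifies our interpretation of $\xi$.

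We first consider the metallic side. The field $\psi$ is known to be the partition function of a non-directed polymer in a correlated environment [11]. We compare it with a *directed* polymer in an *independent* environment. Call a path directed if it starts at $0$, makes only positive coordinate steps, and stops on reaching $o$. Let the $Y_e$ be independent leaf variables with weights $W_e$. We claim that for any measure $\mu$ on directed paths, with total mass $|\mu|$,

$$
\sqrt{|\mu|}\,\langle\sqrt{\psi_0}\rangle\ge\langle\sqrt Z\rangle,\qquad Z=\sum_\gamma\mu(\gamma)\prod_{e\in\gamma}Y_e . \tag{6}
$$

To prove this, list the sites $v_1,\dots,v_N$ of the cube in order of increasing coordinate sum. Let $\psi^{(k)}$ be the field of the subgraph on $\{v_k,\dots,v_N,o\}$, independent of the $Y_e$. Let $\gamma_k$ be the first site of $\gamma$ in this subgraph, and put

$$
X_k=\sum_\gamma\mu(\gamma)\,\psi^{(k)}_{\gamma_k}\prod_{e\in\gamma\text{ before }\gamma_k}Y_e .
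$$

Then $X_1=|\mu|\psi_0$ and $X_{N+1}=Z$.

Fix the $Y_e$ that occur in $X_k$. For each bond $e=\{v_k,y\}$ of the $k$th subgraph, attach a leaf of weight $W_e$ to the site $y$ of the $(k+1)$th subgraph. This leaf carries the field $Y_e\psi_y^{(k+1)}$. Hence $X_{k+1}$ is a linear form, with non-negative coefficients, in the field of the enlarged graph. Merging all the leaves produces the $k$th subgraph and turns this form into $X_k$. By (c), $\langle\sqrt{X_k}\rangle\ge\langle\sqrt{X_{k+1}}\rangle$, and (6) follows.

Now let $h_e=W_e/(1+W_e)$ and $p_e=\overline{h_e}$, so that $p_e=1-1/\xi$ along the wires and $p_e=p$ across them. Given a probability measure $\mu_0$ that does not depend on the weights, choose

$$
\mu(\gamma)=\mu_0(\gamma)\prod_{e\in\gamma}h_e/p_e .
$$

The variables $Y_eh_e/p_e$ are independent and have mean $1$. Their second moment is $1/p_e$, because $h_e^2(1+1/W_e)=h_e$.

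Since $\overline{|\mu|}=1$ and $\langle\sqrt{\psi_0}\rangle\le1$, Eq. (6) and the Cauchy-Schwarz inequality give $(\mathbb E\sqrt Z)^2\le m_n$. Hölder's inequality gives $1=(\mathbb EZ)^3\le(\mathbb E\sqrt Z)^2\,\mathbb EZ^2$. Therefore

$$
\frac1{m_n}\le\mathbb EZ^2=\sum_{\gamma,\gamma'}\mu_0(\gamma)\mu_0(\gamma')\prod_{e\in\gamma\cap\gamma'}\frac1{p_e}. \tag{7}
$$

It remains to choose $\mu_0$. Assume $g\ge2$ and cut the lattice across the wires into slabs of $2\ell$ planes, where $\ell=\lceil\xi/\sqrt g\rceil\le2\xi/\sqrt g$. The path enters slab $j$ on the wire $\Gamma_j\in\mathbb Z^2$, with $\Gamma_0=0$ and $\Gamma_{j+1}-\Gamma_j\in\{0,1\}^2$. If it has to make a step in the first transverse direction, it does so at a uniformly chosen plane in the first half of the slab. A step in the second direction is made likewise in the second half. These planes are chosen independently.

Two paths can share bonds in slab $j$ only if $|\Gamma_j-\Gamma_j'|_\infty\le1$, which we call a meeting. They then share at most $2\ell$ longitudinal bonds, and each of the two transverse steps coincides with probability at most $1/\ell$. After averaging over the planes, each meeting contributes to (7) a factor of at most

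$$
(1-1/\xi)^{-2\ell}\Big(1+\frac1{p\ell}\Big)^2\le e^{10/\sqrt g}\equiv1+\sigma . \tag{8}
$$

Two ordinary random walks in the plane would meet infinitely often. We therefore use unpredictable paths [12], which have also served to prove order on the Nishimori line [13]. Following the construction of Häggström and Mossel, we take the two components of $\Gamma_j$ to be independent copies of $\lfloor s_j\rfloor$, where

$$
s_j=b\sum_{k=0}^{j-1}\sum_{i\ge0}2^{-i/4}\,\omega_{i,\lfloor k/2^i\rfloor},\qquad b=1-2^{-1/4}. \tag{9}
$$

The variables $\omega$ are independent and uniform on $[0,1]$, so the increments of $s_j$ lie in $[0,1]$.

Any $r$ consecutive integers contain a full dyadic interval of length $2^i>r/4$. Thus $s_{j+r}$ contains, with coefficient $b\,2^{3i/4}$, a variable $\omega$ that does not enter $s_j$. Given all those that do, $s_{j+r}$ falls in a prescribed interval of length $3$ with probability at most $3b^{-1}(r/4)^{-3/4}$. Given $\Gamma'$ and the past of $\Gamma$, a meeting $r$ slabs later therefore has probability at most $72\,b^{-2}r^{-3/2}$. Let $\kappa<\infty$ be the sum of these bounds over $r\ge1$.

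Let $\chi_j$ be the indicator of a meeting in slab $j$. Expanding $\prod_j(1+\sigma\chi_j)$ and conditioning successively, we find

$$
\frac1{m_n}\le(1+\sigma)\sum_{k\ge0}(\kappa\sigma)^k . \tag{10}
$$

Since $\kappa$ is an absolute constant and $\sigma=O(g^{-1/2})$, this proves (3b).

We now turn to the insulating side, where we use a finite-size iteration in the manner of Refs. [14]. For disjoint sets $A$ and $A'$, merge $A$ into one site and $A'$ into the root. Let $\phi(A,A')$ be the average $\langle\sqrt\psi\rangle$ at the site representing $A$.

Apply (a) and (b), with $Q$ the set of all other sites. Merging does not change the law of $\beta$ on $Q$, and the Schur complement describes a single bond. Hence

$$
\phi(A,A')=\langle I(\mathcal C(A,A'))\rangle,\qquad
\mathcal C(A,A')=\sum_{x\in A,\,y\in A'}(W+WH_Q^{-1}W)_{xy}, \tag{11}
$$

where the average can be taken in the unmerged graph.

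Expanding $H_Q^{-1}$ in powers of $W$ expresses $\mathcal C(A,A')$ as a sum of positive terms, one for each path from $A$ to $A'$ with interior in $Q$. Every path contributing to $\mathcal C(A_1\cup A_2,A')$ also contributes to $\mathcal C(A_1,A')$ or to $\mathcal C(A_2,A')$. Since $I$ is increasing and subadditive, the symmetric function $\phi$ satisfies

$$
\phi(A_1\cup A_2,A')\le\phi(A_1,A')+\phi(A_2,A'). \tag{12}
$$

Divide the wires into aligned blocks of $L$ sites. For a block $B$, let $B^\pm$ be its two neighbors on the same wire, and let $S=B^-\cup B\cup B^+$. Let $\partial S$ be the union of the 14 blocks adjacent to $S$, and suppose that it lies in the cube. After merging, $\partial S$ becomes a site that separates $S$ from $o$. By (c) and factorization,

$$
\phi(B,o)\le\phi(B,\partial S)\,\phi(\partial S,o).
$$

The first factor depends only on bonds touching $S$, and the second only on the other bonds. Averaging and using (12), we obtain for $f(B)=\overline{\phi(B,o)}$

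$$
f(B)\le\delta\sum_{B'\subset\partial S}f(B'),\qquad\delta=\overline{\phi(B,\partial S)} . \tag{13}
$$

To estimate $\delta$, let each bond leaving $S$ end on a leaf of its own. This gives a tree in which $\phi(B,\text{all leaves})=\phi(B,\partial S)$. Apply (12) to three groups of leaves: the two end leaves separately, and the $12L$ transverse leaves together. Each end leaf contributes a product of $L+1$ factors $I(W_e)$. By (c), the transverse leaves contribute at most $I(V)$, where $V$ is the sum of their weights, as one sees by merging the rest of the tree with $B$.

The inequality $\min(1,V)\le2\sum_ew_e/(1+w_e)$ and Jensen's inequality give

$$
\overline{\min(1,V)^{1/4}}\le(24Lp)^{1/4}. \tag{14}
$$

Together with (5), this yields

$$
\delta\le2e^{-L/(26\xi)}+3(24Lp)^{1/4}. \tag{15}
$$

Take $L=\lceil130\xi\rceil\le131\xi$. Then $14\delta\le1/2$ as soon as $g$ is below an absolute constant $g_1$. Starting from the block $B_0$ that contains the origin, we can iterate (13) at least $n/(2L)-3/2$ times inside the cube. Since $f\le1$, and $m_n\le f(B_0)$ by (c), this proves (3a).

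The insulating bound does not depend on the simplifications of the $H^{2|2}$ model. To show this, we consider a network of chaotic scatterers, the usual random-matrix description of multichannel conductors [15]. Each site has $6M$ channels, $M$ towards each neighbor. The scattering matrices $U_x$ of the sites are drawn independently from the circular orthogonal ensemble, or from the circular unitary one. Each bond has the scattering matrix

$$
\begin{pmatrix}\sqrt{1-T_e}&i\sqrt{T_e}\\ i\sqrt{T_e}&\sqrt{1-T_e}\end{pmatrix},
$$

where $T_e$ is a diagonal $M\times M$ matrix of transmission eigenvalues. The $T_e$ are independent, with one arbitrary law along the wires and another across them. A missing junction has $T_e=0$. We define $p$ by (1), with $w=\operatorname{tr}T_e$ on a transverse bond.

Let $\Sigma$ be the direct sum of the bond matrices. If all sites outside a finite set $\Lambda$ are replaced by reservoirs, the sample has the unitary scattering matrix

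$$
\mathcal S_\Lambda=\Sigma_{\Lambda^c\Lambda^c}+\Sigma_{\Lambda^c\Lambda}\,(U_\Lambda^{-1}-\Sigma_{\Lambda\Lambda})^{-1}\,\Sigma_{\Lambda\Lambda^c}. \tag{16}
$$

The Landauer conductance between two sets of reservoirs is $\mathcal C_\Lambda(A,A')=\|(\mathcal S_\Lambda)_{A'A}\|^2$, where $\|\cdot\|$ is the Hilbert-Schmidt norm.

Let $\mathcal C_L$ be the conductance of an isolated wire of $L$ sites. We define its localization length $R_0$ as the smallest $L$ with $\mathbb E\,\mathcal C_L^{1/4}\le10^{-3}$. In the standard theory of thick wires this is a fixed multiple of $M$ mean free paths [15], but we do not use that fact.

Take blocks of length $L=R_0$ and a box extending $n$ blocks from $B_0$ in each lattice direction. Let $o$ be its exterior, and let $\Lambda$ be the box without $B_0$. Our second result is that there is a constant $g_0>0$, *independent of $M$ and of the laws of the $T_e$*, such that

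$$
\mathbb E\,\mathcal C_\Lambda(B_0,o)^{1/4}\le(6MR_0)^{1/4}\,2^{-\lfloor n/2\rfloor}\qquad\text{if }pR_0\le g_0 . \tag{17}
$$

As in earlier proofs of localization for unitary networks [16], we average over a phase. Here the estimates must not depend on the number of channels. Let $U$ be unitary, let $rr^\dagger+tt^\dagger\le1$, and let $t'$ be arbitrary. Put $\mathcal G=[(zU)^{-1}-r]^{-1}$, which exists for all but finitely many $z$ on the unit circle. Writing $\oint$ for the mean over that circle, we have

$$
\oint\|t'\mathcal Gt\|^2\le\|t'\|^2,\qquad
\oint\|t'\mathcal Gt\|^{1/2}\le5\,\|t'\|^{1/2}\|t\|^{1/2}. \tag{18}
$$

Indeed, $\mathcal G=zFU$ with $F=(1-zUr)^{-1}$. For $|z|<1$,

$$
FUtt^\dagger U^\dagger F^\dagger\le F\,(1-|z|^2Urr^\dagger U^\dagger)\,F^\dagger=F+F^\dagger-1 .
$$

The right side has mean $1$ on every circle centered at the origin. The first inequality in (18) follows from Fatou's lemma.

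For the second we use a determinant argument due to Birman and Èntina [17]. Given $\lambda>0$, form the block row $v=(a\,t'^\dagger,\ a'\,Ut)$, with scalars $a,a'>0$ such that $a^2\|t'\|^2=a'^2\|t\|^2=\|t'\|\|t\|/\lambda$. The matrix $\Xi=v^\dagger Fv$ contains the block $t'FUt/\lambda$ and satisfies $\Xi+\Xi^\dagger\ge0$. Hence $|\det(1+\Xi)|^2\ge1+\|\Xi\|^2$. The function $\ln|\det(1+\Xi)|$ is thus harmonic in the disk, and its value at $z=0$ is at most $\|v\|^2$. It follows that

$$
\oint\ln\big(1+\|t'\mathcal Gt\|^2/\lambda^2\big)\le4\|t'\|\|t\|/\lambda .
$$

So $\|t'\mathcal Gt\|>\lambda$ on at most a fraction $6\|t'\|\|t\|/\lambda$ of the circle. Integrating this tail gives the second inequality, since $2\sqrt6<5$.

Now let $f(B)$ be the maximum of $\mathbb E\,\mathcal C_\Lambda(B,o)^{1/4}$ over all unions $\Lambda$ of blocks of the box that do not contain $B$. Clearly $f\le(6ML)^{1/4}$. Suppose that $\partial S$ lies in the box, and fix $\Lambda$. Put $\Omega=\Lambda\cap\partial S$ and $\mathcal S'=\mathcal S_{\Lambda\setminus\Omega}$. Because $\partial S$ separates $B$ from $o$,

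$$
(\mathcal S_\Lambda)_{oB}=t'\,(U_\Omega^{-1}-r)^{-1}\,t,\qquad
t'=\mathcal S'_{o\Omega},\quad r=\mathcal S'_{\Omega\Omega},\quad t=\mathcal S'_{\Omega B}.
$$

Unitarity gives $rr^\dagger+tt^\dagger\le1$, and the law of $U_\Omega$ is invariant under multiplication by a phase. Thus (18) applies, and its first inequality also gives $\oint\|t'\mathcal Gt\|^{1/2}\le\|t'\|^{1/2}$.

The matrix $t$ involves only the sites of $S$ and the bonds touching $S$, and $t'$ involves none of these. They are therefore independent. Finally, $\|t'\|^2=\sum_{B'\subset\Omega}\mathcal C_{\Lambda\setminus\Omega}(B',o)$. We recover the recursion (13), now with

$$
\delta=\max_\Lambda\,\mathbb E\min(1,5\|t\|^{1/2}).
$$

To bound this, fix the bonds. Let $V_B$ and $V^\pm$ be the total conductances of the junctions attached to $B$ and $B^\pm$, and let $V$ be their sum. The junctions of $B$ contribute at most $V_B$ to $\|t\|^2$. The block $B^+$ contributes only if it lies in $\Lambda$. In that case, let $\mathcal G_+=(U_{B^+}^{-1}-\Sigma_{B^+B^+})^{-1}$, and let $t_{\rm in}$ and $t_{\rm out}$ be the blocks of $\Sigma$ for entering from $B$ and leaving at the far end.

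By (18), the flux that escapes through the junctions of $B^+$ has mean at most $V^+$. For the flux through the far end, let $\mathcal G_0$ be the matrix $\mathcal G_+$ with these junctions closed. Then $\mathcal G_+=\mathcal G_0-\mathcal G_0D\mathcal G_+$, where $D=\bigoplus_e(1-\sqrt{1-T_e})$ acts on the junction channels and $\operatorname{tr}D\le V^+$. The transmission matrix therefore differs from that of an isolated wire by

$$
-(t_{\rm out}\mathcal G_0\sqrt D)\,(\sqrt D\,\mathcal G_+t_{\rm in}).
$$

By the first inequality in (18) and its adjoint, each factor has mean square norm at most $V^+$. The product thus has mean norm at most $V^+$. The same holds for $B^-$.

Altogether $\|t\|\le(\mathcal C_L^+)^{1/2}+(\mathcal C_L^-)^{1/2}+\Delta$, where $\mathcal C_L^\pm$ are distributed as $\mathcal C_L$, and $\Delta\ge0$ has mean at most $\sqrt V+V$ for fixed bonds. With (14) we obtain

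$$
\delta\le10\,\mathbb E\,\mathcal C_L^{1/4}+8\,\overline{\min(1,V)^{1/4}}\le10^{-2}+8\,(24\,pR_0)^{1/4}. \tag{19}
$$

Hence $14\delta\le1/2$ when $pR_0$ is below an absolute constant. Iterating (13) $\lfloor n/2\rfloor$ times proves (17).

We can now draw the phase diagram. For junctions of strength $w_0$ and concentration $c$, the number of junctions per localization length is $\rho=4c\xi$, so that $g=\rho w_0/[4(1+w_0)]$. By (c), $m_n$ is non-decreasing in $c$ and non-increasing in $n$. The limit $m_\infty$ therefore becomes positive at a single threshold, provided the wires are clean enough for $g$ to exceed $g_2$ at $c=1$. Equations (3) locate it:

$$
4g_1\Big(1+\frac1{w_0}\Big)\le\rho_c\le4g_2\Big(1+\frac1{w_0}\Big). \tag{20}
$$

By (17), the lower bound also holds in the quantum network, with $\rho=4cR_0$ and $g_0$ in place of $g_1$.

To compare with Ref. [3] we need a model of the junction. If each of the $M$ chains has the usual tunnel transmission $4\alpha/(1+\alpha)^2$, then (20) reads, within constant factors,

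$$
\rho_c\asymp1+\frac{(1+\alpha)^2}{4M\alpha}. \tag{21}
$$

For $M=1$, this expression decreases at small $\alpha$ and increases at large $\alpha$. This agrees qualitatively with the non-monotonic boundary of ZEE.

For $M\gg1$ and $\alpha\gg M^{-2}$, the final equation of Ref. [3] reduces to $\rho_c\simeq\text{const}/(M\alpha)$. Equation (21) confirms this scaling while $M\alpha\ll1$. For $M\alpha\gg1$ it fails in both of our models, and at $\alpha\sim1$ it is too small by a factor of order $M$. The reason is that the second cumulant of the coupling only sees the product $cw_0$, while the transition is governed by $cw_0/(1+w_0)$. The existence of a positive floor for $\rho_c$ does not depend on how $w_0$ is related to $\alpha$.

In the sigma model this floor can be given a realistic numerical value, by a path expansion of the type used in Ref. [7]. Split a site $x$ into one leaf per bond and apply (12). This gives

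$$
\phi(x,o)\le\sum_yI(W_{xy})\,\phi'(y,o),
$$

where $\phi'$ refers to the graph without $x$ and $\phi'(o,o)=1$. By iteration, $m_n$ is at most the sum of $\prod_e\overline{I(W_e)}$ over self-avoiding paths from $0$ to $o$.

Write $\overline{I(K)}=e^{-1/R}$, so that $R\simeq8\xi$ for a constant $K\gg1$. The straight runs between two transverse steps have total weight at most $\coth(1/2R)$. The sum over all self-avoiding paths from $0$ then converges, and $m_\infty=0$, whenever

$$
4c\,I(w_0)\coth(1/2R)<1 . \tag{22}
$$

For $R\gg1$, a metal therefore needs at least about half a junction per length $R$, however strong the junctions are. For weak junctions, where $I(w_0)\sim\sqrt{w_0}\ln(1/w_0)$, Eq. (22) misses the scaling in (20), and the block argument is needed.

Our results have three limitations. First, the constants $g_1$ and $g_2$ given by the proof are very far apart, so (20) fixes the dependence on the parameters but not the prefactor or the critical exponents. Second, the metallic bound is proved for the $H^{2|2}$ model only. Third, we have not treated the tight-binding Hamiltonian itself. In particular, our models contain no coherent average hopping between wires, which in Ref. [3] matters for $\alpha\lesssim M^{-2}$.

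---

[1] R. Menon, C. O. Yoon, D. Moses and A. J. Heeger, in *Handbook of Conducting Polymers*, 2nd ed. (Marcel Dekker, New York, 1998); H. C. F. Martens and H. B. Brom, Phys. Rev. B **70**, 241201 (2004).

[2] V. N. Prigodin and K. B. Efetov, Phys. Rev. Lett. **70**, 2932 (1993).

[3] N. Dupuis, *Metal-insulator transition in highly conducting oriented polymers*, arXiv:cond-mat/9512136.

[4] I. Zambetaki, S. N. Evangelou and E. N. Economou, J. Phys.: Condens. Matter **8**, L605 (1996).

[5] M. R. Zirnbauer, Commun. Math. Phys. **141**, 503 (1991).

[6] M. Disertori, T. Spencer and M. R. Zirnbauer, Commun. Math. Phys. **300**, 435 (2010); M. Disertori, C. Sabot and P. Tarrès, *ibid.* **339**, 121 (2015).

[7] M. Disertori and T. Spencer, Commun. Math. Phys. **300**, 659 (2010). For random weights, see O. Angel, N. Crawford and G. Kozma, arXiv:1203.4010, and A. Collevecchio and X. Zeng, arXiv:1804.02739.

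[8] C. Sabot, P. Tarrès and X. Zeng, Ann. Probab. **45**, 3967 (2017).

[9] C. Sabot and X. Zeng, J. Amer. Math. Soc. **32**, 311 (2019), Lemma 5; G. Letac and J. Wesołowski, Bull. Soc. Math. France **148**, 693 (2020).

[10] R. Poudevigne-Auboiron, J. Eur. Math. Soc. **26**, 789 (2024); arXiv:1911.02181, Theorems 5 and 6.

[11] Q. Berger, A. Legrand, R. Poudevigne-Auboiron and C. Sabot, arXiv:2503.10209. These authors also use (c) to compare the lattice with simpler graphs.

[12] I. Benjamini, R. Pemantle and Y. Peres, Ann. Probab. **26**, 1198 (1998); O. Häggström and E. Mossel, *ibid.* **26**, 1212 (1998).

[13] C. Garban and T. Spencer, J. Math. Phys. **63**, 093302 (2022).

[14] B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, *ibid.* **77**, 127 (1980); M. Aizenman, J. H. Schenker, R. M. Friedrich and D. Hundertmark, *ibid.* **224**, 219 (2001).

[15] C. W. J. Beenakker, Rev. Mod. Phys. **69**, 731 (1997).

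[16] E. Hamza, A. Joye and G. Stolz, arXiv:0903.0028; A. Joye, A. Schaefer and S. Warzel, arXiv:2602.12760.

[17] M. Sh. Birman and S. B. Èntina, Math. USSR Izv. **1**, 391 (1967). For related Hilbert-Schmidt bounds in localization theory, see M. Aizenman, A. Elgart, S. Naboko, J. H. Schenker and G. Stolz, Invent. Math. **163**, 343 (2006).
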